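\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[The quantitative isoperimetric inequality near the ball]{On the quantitative isoperimetric inequality near the ball in dimensions three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ratio $\delta(\Omega)/\lambda^2(\Omega)$ between the isoperimetric deficit and the squared Fraenkel asymmetry along sets converging to a ball. Its least limit value in the plane is known to be $\frac{\pi}{8(4-\pi)}$. We compute this value in $\R^3$, where it is reached by sets of revolution, and in $\R^4$, where it is reached by toroidal perturbations of the ball. The proof rests on a rearrangement, valid in every dimension, of the trace of a set on its optimal ball.
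\end{abstract}

\section{Introduction}

The sharp exponent in the stability of the isoperimetric inequality has been known since 2008, but few of the associated sharp constants have been found, especially outside the plane. This paper concerns the constant that governs sets close to a ball.

Let $\Omega\subset\R^N$ have positive finite measure, and let $B_\Omega$ be a ball of the same measure. The \emph{isoperimetric deficit} and the \emph{Fraenkel asymmetry} of $\Omega$ are
$$
\delta(\Omega)=\frac{P(\Omega)-P(B_\Omega)}{P(B_\Omega)},\qquad
\lambda(\Omega)=\min_{v\in\R^N}\frac{|\Omega\Delta(B_\Omega+v)|}{|\Omega|},
$$
where $P$ is De Giorgi's perimeter. A ball realizing the minimum is called \emph{optimal}. Fusco, Maggi and Pratelli \cite{FMP} proved that $\F=\delta/\lambda^2$ is bounded below by a positive dimensional constant. Other proofs are given in \cite{FiMP}, \cite{CL1} and, recently, \cite{HL}. Hence the number
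$$
c_N=\lim_{\ep\to0}\ \inf\{\F(\Omega):\ \Omega\subset\R^N,\ 0<\lambda(\Omega)<\ep\}
$$
is positive. It is the largest constant for which $\delta\ge c_N\lambda^2+o(\lambda^2)$. The problem of finding it goes back, in the plane, to Hall, Hayman and Weitsman \cite{HHW}, \cite{H}. We solve it in dimensions three and four.

\begin{thm}\label{main}
Let $t=0.56437\ldots$ be the solution in $(0,1)$ of $(1+t)\artanh t=1$. Then
$$
c_3=\frac1{18(1-t)^2}=0.29275\ldots,\qquad
c_4=\frac{9\pi^2}{8\,\big(\Gamma(1/4)^4-12\pi^2\big)}=0.20426\ldots
$$
\end{thm}

The value $c_3$ is reached by sets which protrude from the unit ball over the two caps $\{|x_1|>t\}$. The value $c_4$ is reached by sets which protrude over the solid torus $\{x_1^2+x_2^2>x_3^2+x_4^2\}$ of the unit sphere.

\medskip
In the plane the problem was first solved among convex sets, see \cite{HHW}, \cite{HH}, \cite{AFN}. Hall conjectured that convexity is not needed, and this was proved by Cicalese and Leonardi.

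\begin{thm}[\cite{CL1}; see also \cite{CL2}, \cite{BCH}]
One has $c_2=\dfrac{\pi}{8(4-\pi)}$.
\end{thm}

As far as we know, $c_N$ had not been determined for any $N\ge3$. The selection principle of \cite{CL1} and Fuglede's expansion \cite{Fu1} give $c_N\ge (N+1)/(2N^2)$, that is, $c_3\ge0.222$ and $c_4\ge0.156$. They also reduce the question to a quadratic problem on the sphere, whose barycentric variant goes back to Fuglede \cite{Fu2}. Computing test profiles for that problem is elementary; the new content of Theorem \ref{main} is the matching lower bound. The recent papers \cite{BCP} and \cite{GPT} treat a different question, the existence of optimal sets for the Hausdorff and barycentric asymmetries.

Our starting point is the proof of the planar result by Bianchini, Croce and Henrot \cite{BCH}. They observe that the trace of $\Omega$ on the boundary of an optimal ball is balanced: its barycenter is the center of the ball. They use this constraint to replace $\Omega$ by a set with two orthogonal axes of symmetry, at no asymptotic cost in $\F$. Their construction works arc by arc and is specific to the plane. We show that the principle holds in every dimension: a balanced trace can be given $N$ orthogonal hyperplanes of symmetry without loss. We do this by reflections, as in \cite{Lo} and \cite{FMP}. In \cite{FMP} each reflection costs a constant factor. Here it costs nothing, because we choose the hyperplane so that the reflected traces are still balanced.

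In Section \ref{sec2} we carry out this rearrangement. Since symmetry alone does not identify the optimal trace when $N\ge3$, we then prove an estimate along meridians, Proposition \ref{meridian}. It bounds all spherical harmonics of degree at least four at once, and it is an equality for the candidate optimizers.

In Sections \ref{sec3} and \ref{sec4} we solve the remaining problems for $N=3$ and $N=4$. Both proofs end with a few explicit numerical inequalities, which can be checked with a calculator. Section \ref{sec3} also contains a sharp stability inequality for all convex bodies of $\R^3$.

In the last section we state a conjecture for $N\ge5$, where the value of $c_N$ remains open.

\section{Sets close to a ball and a rearrangement of their trace}\label{sec2}

Let $B$ be the unit ball and $S=\partial B$. Unless stated otherwise, integrals and $L^p$ norms are taken on $S$ with respect to the uniform probability measure. We write $f=\sum_{k\ge0}f_k$ for the expansion in spherical harmonics and set
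$$
Q(u)=\int|\nabla u|^2-(N-1)u^2=\sum_{k\ge0}\mu_k\|u_k\|_2^2,\qquad \mu_k=(k-1)(k+N-1).
$$

\begin{defn}
The class of \emph{balanced traces} is
$$
\A=\Big\{f\in L^\infty(S):\ |f|\le1,\ \int f(x)\,x=0\Big\}.
$$
For $f\in L^2(S)$ we put $\E(f)=\sum_{k\ge2}\|f_k\|_2^2/\mu_k$, and we let $\Lambda_N=\max_{\A}\E$.
\end{defn}

The maximum exists because $\A$ is weakly compact in $L^2$ and $\E$ is weakly continuous on it. For $f\in\A$ the function $u_f=\sum_{k\ge2}f_k/\mu_k$ solves
\begin{equation}\label{pde}
-\Delta u_f-(N-1)u_f=f-\int f,
\end{equation}
so it is of class $C^1$. Moreover
\begin{equation}\label{dual}
\E(f)=\int fu_f=Q(u_f)=\max\Big\{2\int fu-Q(u):\ u\in H^1(S),\ \int u=0\Big\}.
\end{equation}
By the Hahn--Banach theorem,
$$
D(u):=\min_{v\in\R^N}\|u-v\cdot x\|_1=\max_{f\in\A}\int fu .
$$
Together with the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{linear}
D(u)^2\le\Lambda_N\,Q(u)\qquad\text{whenever }\int u=0,
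\end{equation}
with equality for $u=u_f$ if $f$ maximizes $\E$ in $\A$.

\begin{rem}
Think of $u$ as the normal displacement of $\partial\Omega$ from an optimal ball. Then $f=\sgn u$ equals $1$ on the part of the sphere covered by $\Omega$ and $-1$ on the rest. The condition $\int fx=0$ is the first order optimality condition of \cite[Section 2]{BCH}.
\end{rem}

For $u\in C^1(S)$ let $\Omega_u=\{rx:\ x\in S,\ 0\le r<1+u(x)\}$. We use the selection principle in the following form.

\begin{thm}[\cite{CL1}]\label{selection}
There are functions $u^j\to0$ in $C^1(S)$ such that $|\Omega_{u^j}|=|B|$, $\lambda(\Omega_{u^j})>0$ and $\F(\Omega_{u^j})\to c_N$.
\end{thm}

\begin{prop}\label{reduction}
For every $N\ge2$ one has $c_N=1/(2N^2\Lambda_N)$.
\end{prop}

\begin{proof}
Let $|\Omega_u|=|B|$ and $\|u\|_{C^1}\le\eta$, with $\eta$ small. Then
$$
\int(1+u)^N=1,\qquad 1+\delta(\Omega_u)=\int(1+u)^{N-2}\sqrt{(1+u)^2+|\nabla u|^2}.
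$$
Taylor's formula gives, as in \cite{Fu1},
\begin{equation}\label{exp1}
\int u=O(\|u\|_2^2),\qquad \delta(\Omega_u)=\tfrac12Q(u)+O(\eta\|u\|_{H^1}^2).
\end{equation}
For small $v$ the radial function of $B+v$ is $1+v\cdot x+O(|v|^2)$. Hence
\begin{equation}\label{exp2}
\frac{|\Omega_u\Delta(B+v)|}{|B|}=N\big(1+O(\eta+|v|)\big)\|u-v\cdot x\|_1+O(|v|^2).
\end{equation}

Translate the sets of Theorem \ref{selection} so that their barycenters are at the origin. They are still of the form $\Omega_u$, with $\eta\to0$. The condition $\int(1+u)^{N+1}x=0$ and (\ref{exp1}) show that $\bar u=\sum_{k\ge2}u_k$ satisfies $\|u-\bar u\|_{C^1}=O(\eta\|u\|_2)$. Since $Q(\bar u)$ is comparable to $\|\bar u\|_{H^1}^2$, we get
$$
\delta(\Omega_u)=\big(\tfrac12+O(\eta)\big)Q(\bar u).
$$
A vector $v$ realizing $D(\bar u)$ satisfies $|v|=O(\|\bar u\|_1)$. So (\ref{exp2}) and (\ref{linear}) yield
$$
\lambda(\Omega_u)\le\big(N\sqrt{\Lambda_N}+O(\eta)\big)\sqrt{Q(\bar u)}.
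$$
Thus $c_N\ge1/(2N^2\Lambda_N)$.

Conversely, let $f$ be a maximizer and let $\Omega_\ep$ be the dilate of $\Omega_{\ep u_f}$ of measure $|B|$. The dilation factor is $1+O(\ep^2)$, and the optimal balls of $\Omega_\ep$ are centered at distance $O(\ep)$ from the origin. By (\ref{exp1}) and (\ref{exp2}),
$$
\delta(\Omega_\ep)=\tfrac12\ep^2\Lambda_N+O(\ep^3),\qquad \lambda(\Omega_\ep)=N\ep\Lambda_N+O(\ep^2).
$$
This gives the opposite inequality.
\end{proof}

We now rearrange the trace. A function is called \emph{unconditional} if it is even in each coordinate. An unconditional function with $|f|\le1$ belongs to $\A$.

\begin{prop}\label{reflection}
The functional $\E$ has an unconditional maximizer in $\A$.
\end{prop}

\begin{proof}
Let $f\in\A$, and let $e$ be a unit vector such that
\begin{equation}\label{crit}
\int_{\{x\cdot e>0\}}f(x)\,x\quad\text{is parallel to }e .
\end{equation}
For a function $g$ on $S$, let $g^\pm$ be the function which equals $g$ on $\{\pm x\cdot e>0\}$ and is symmetric with respect to $e^\perp$. Since $f$ is balanced, (\ref{crit}) also holds on the opposite hemisphere. Therefore $f^+$ and $f^-$ belong to $\A$.

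Choose $\tau\in\R$ so that $w=u_f+\tau\,x\cdot e$ has zero integral on $\{x\cdot e>0\}$, and hence on both hemispheres. We have $Q(w)=Q(u_f)$ because $\mu_1=0$, and $\int fw=\int fu_f$ because $f$ is balanced. The functions $w^\pm$ lie in $H^1(S)$ and have zero mean. By (\ref{dual}),
$$
\E(f)=2\int fw-Q(w)=\frac12\sum_\pm\Big(2\int f^\pm w^\pm-Q(w^\pm)\Big)\le\frac{\E(f^+)+\E(f^-)}2 .
$$
So if $f$ is a maximizer, then $f^+$ is one too.

Suppose that a maximizer $f$ is even in $x_1,\dots,x_{i-1}$, where $1\le i\le N$. The function $v\mapsto\int f(x)(x\cdot v)_+$ is $C^1$ away from the origin, and its gradient at $e$ is the vector in (\ref{crit}). Let $e$ maximize this function among the unit vectors orthogonal to the first $i-1$ axes. By symmetry the gradient at $e$ is orthogonal to those axes, so (\ref{crit}) follows from the Lagrange multiplier rule. The maximizer $f^+$ keeps the symmetries of $f$. After a rotation fixing the first $i-1$ axes, it is also even in $x_i$. We conclude in $N$ steps.
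\end{proof}

\begin{defn}
An unconditional function $f$ is \emph{ordered} if $|f|=1$ a.e.\ and if, for all $i<k$, writing $(x_i,x_k)=r(\cos\varphi,\sin\varphi)$, it is nonincreasing in $\varphi\in(0,\pi/2)$ for almost every value of the other coordinates.
\end{defn}

\begin{prop}\label{ordered}
The functional $\E$ has an ordered maximizer in $\A$.
\end{prop}

\begin{proof}
The unconditional maximizers form a nonempty weakly compact set. Choose in it a function $f$ maximizing $\int fq_*$, where $q_*=-\sum_i i\,x_i^2$.

If $|f|<1$ on a set of positive measure, there is a nonconstant unconditional $h$ with $|f\pm h|\le1$. Then $\E(f+h)+\E(f-h)=2\E(f)+2\E(h)>2\Lambda_N$, which is impossible. Hence $|f|=1$ a.e.

Fix $i<k$. For unconditional $g$, let $g^*$ be the unconditional function obtained by nonincreasing rearrangement in $\varphi\in(0,\pi/2)$. In the periodic variable $2\varphi$ this is circular symmetrization, and neither the measure nor the coefficients of the Dirichlet integral depend on that variable. The P\'olya--Szeg\H{o} and Hardy--Littlewood inequalities for circular symmetrization (see \cite{Ka}, \cite{Ba}) give
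$$
\int|\nabla u_f^*|^2\le\int|\nabla u_f|^2,\qquad \int f^*u_f^*\ge\int fu_f .
$$
The mean and the $L^2$ norm of $u_f$ are preserved. By (\ref{dual}), $f^*$ is a maximizer. Since $q_*$ is strictly decreasing in $\varphi$, we have $\int f^*q_*>\int fq_*$ unless $f=f^*$. Thus $f=f^*$.
\end{proof}

\begin{rem}
For $N=2$ an ordered function equals $1$ on two antipodal arcs. This is the trace of the rearranged set of \cite{BCH}.
\end{rem}

For unconditional $f$, only even degrees occur in the expansion, and
$$
f_2=\sum_ia_ix_i^2,\qquad \sum_ia_i=0,\qquad \|f_2\|_2^2=\frac{2}{N(N+2)}\sum_ia_i^2 .
$$
If $f$ is ordered, then
\begin{equation}\label{order}
a_1\ge a_2\ge\dots\ge a_N .
\end{equation}
Indeed, $a_i-a_k$ is a positive multiple of $\int f\,(x_i^2-x_k^2)=\int f\,r^2\cos2\varphi$, which is nonnegative for $i<k$.

Let $\Pi_lf=f_0+f_2+\dots+f_{2l}$ and $\alpha_l=1/\mu_{2l}-1/\mu_{2l+2}>0$. Summation by parts gives, for unconditional $f$,
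\begin{equation}\label{abel}
\E(f)=\alpha_1\|f_2\|_2^2+R(f)-\frac1{\mu_4}\Big(\int f\Big)^2,\qquad R(f):=\sum_{l\ge2}\alpha_l\|\Pi_lf\|_2^2 .
\end{equation}

Fix $1\le j<N$ and write $x=(\sqrt\sigma\,\theta,\sqrt{1-\sigma}\,\omega)$, where $\sigma\in[0,1]$ and $\theta\in\R^j$, $\omega\in\R^{N-j}$ are unit vectors. The variables $\sigma,\theta,\omega$ are independent under the uniform measure. A \emph{meridian} is an arc on which $(\theta,\omega)$ is constant, and $\av{\cdot}$ denotes the mean over meridians. A \emph{step} is a function on $S$ of the form $\chi_\zeta=\sgn(\sigma-\zeta)$, with $\zeta\in[0,1]$.

\begin{prop}\label{meridian}
Let $f$ be ordered. On almost every meridian $f$ coincides with a step $\chi_\zeta$, where $\zeta=\zeta(\theta,\omega)$, and
$$
R(f)\le\av{R(\chi_\zeta)}\le1/\mu_4 .
$$
\end{prop}

\begin{proof}
Use the variables $y_i=x_i^2$ in the open simplex. Since $f$ is ordered, $(\partial_{y_i}-\partial_{y_k})f\ge0$ in the sense of distributions for $i<k$. As
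$$
\partial_\sigma=\sum_{i\le j<k}\theta_i^2\,\omega_{k-j}^2\,(\partial_{y_i}-\partial_{y_k}),
$$
$f$ is nondecreasing on almost every meridian. This proves the first claim.

The function $p=\Pi_lf$ is a polynomial of degree at most $l$ in the $y_i$. Its restriction to a meridian is therefore a polynomial $p_{\theta,\omega}$ of degree at most $l$ in $\sigma$. Regarded as a function of $\sigma$ on the whole of $S$, $p_{\theta,\omega}$ lies in the range of $\Pi_l$. Hence
$$
\|\Pi_lf\|_2^2=\int(2fp-p^2)=\Big\langle\int\big(2\chi_\zeta\,p_{\theta,\omega}-p_{\theta,\omega}^2\big)\Big\rangle\le\av{\|\Pi_l\chi_\zeta\|_2^2}\le1 .
$$
Multiply by $\alpha_l$ and sum over $l\ge2$.
\end{proof}

\section{The three-dimensional case}\label{sec3}

Here $\mu_4=18$ and $\alpha_1=7/36$. We take $j=1$ and parametrize meridians by $z=|x_1|$, which is uniformly distributed in $[0,1]$. Accordingly we now write $\chi_\zeta=\sgn(z-\zeta)$, and $(x_2,x_3)=\sqrt{1-z^2}\,(\cos\varphi,\sin\varphi)$. By Proposition \ref{reduction}, the value of $c_3$ follows from the next theorem.

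\begin{thm}\label{three}
One has $\Lambda_3=\E(\chi_t)=(1-t)^2$.
\end{thm}

We first compute the energy of the steps. Put $p(\zeta)=\zeta-\zeta^3$. Then
$$
\int\chi_\zeta=1-2\zeta,\qquad \int\chi_\zeta\,\frac{3z^2-1}2=p(\zeta),\qquad \|(\chi_\zeta)_2\|_2^2=5p(\zeta)^2 .
$$
On functions of $z$ the Laplacian is $\partial_z(1-z^2)\partial_z$. The even $C^1$ solution of (\ref{pde}) with $f=\chi_\zeta$ is
$$
u=\begin{cases}\big(\zeta+(1-\zeta^2)\artanh\zeta\big)z-\zeta,& z>\zeta,\\[2pt]
1-\zeta+(1-\zeta^2)(z\artanh z-1),& z<\zeta.\end{cases}
$$
Since $u$ has zero mean,
$$
E(\zeta):=\E(\chi_\zeta)=2\int_\zeta^1u\,dz=(1-\zeta^2)^2\artanh\zeta-\zeta(1-\zeta)^2 .
$$
Differentiating,
\begin{equation}\label{Eprime}
E'=-4pM,\qquad M(\zeta)=\artanh\zeta-\frac1{1+\zeta},\qquad M'(\zeta)=\frac2{(1-\zeta)(1+\zeta)^2}.
\end{equation}
Thus $E$ is largest at the zero $t$ of $M$, and $E(t)=(1-t)^2$.

In this section we set $\xi=\zeta-t$, $\ep=1-3t^2$ and
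$$
c(\zeta)=\zeta^3-3t^2\zeta+2t^3=\xi^2(\xi+3t)\ge0,
$$
so that
\begin{equation}\label{pc}
p(\zeta)-p(t)=\ep\xi-c(\zeta).
\end{equation}
To six decimal places,
\begin{gather*}
t=0.564377,\qquad \ep=0.044437,\qquad p(t)=0.384611,\\
m_1:=M'(t)=1.876014,\qquad m_2:=\tfrac12M''(t)=0.954044 .
\end{gather*}

\begin{lemma}\label{cost}
For every $\zeta\in[0,1]$,
$$
d(\zeta):=E(t)-E(\zeta)+\frac{35}{36}\big(p(\zeta)-p(t)\big)^2-\frac29\,\xi^2\ \ge\ 0.64\,c(\zeta).
$$
\end{lemma}

\begin{proof}
The function $M'$ is convex, because its logarithm is. Hence $M(t+y)/y\ge m_1+m_2y$ whenever $t+y\in[0,1)$ and $y\ne0$. Since $p\ge0$, (\ref{Eprime}) gives, for either sign of $\xi$,
$$
E(t)-E(\zeta)\ge4\int_0^\xi\big(p(t)+\ep y-3ty^2-y^3\big)\,y\,(m_1+m_2y)\,dy .
$$
With coefficients rounded to four decimal places, the right-hand side is
$$
\xi^2\big(1.4431+0.6004\,\xi-3.1339\,\xi^2-2.7931\,\xi^3-0.6360\,\xi^4\big),
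$$
while $\frac{35}{36}(p(\zeta)-p(t))^2=\frac{35}{36}\xi^2(\ep-3t\xi-\xi^2)^2$ is
$$
\xi^2\big(0.0019-0.1463\,\xi+2.7007\,\xi^2+3.2922\,\xi^3+0.9722\,\xi^4\big).
$$
Subtract $\frac29\xi^2+0.64\,\xi^2(\xi+3t)$ from the sum. Allowing an error of $0.001$ in each coefficient, and using $|\xi|<1$, we obtain $d-0.64\,c\ge\xi^2\,(T(\xi)-0.005)$, where
$$
T(\xi)=0.139-0.186\,\xi-0.433\,\xi^2+0.499\,\xi^3+0.336\,\xi^4 .
$$
Now $\xi\in[-0.57,0.44]$. The polynomial $T$ is concave on $[-0.57,0]$ and decreasing on $[0,0.44]$. Since $T(-0.57)>0.04$ and $T(0.44)>0.02$, the lemma follows.
\end{proof}

The next lemma bounds the ellipticity of a trace in terms of the same function $c$.

\begin{lemma}\label{ellipticity}
Let $\zeta=\zeta(\varphi)\in[0,1]$ be measurable, and set
$$
X=\av{c(\zeta)},\qquad G=-\av{(\zeta-\zeta^3/3)\cos2\varphi}.
$$
If $G\ge0$ and $X\le1/15$, then $G^2\le0.194\,X$.
\end{lemma}

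\begin{proof}
For $\eta\in[-1,1]$, maximizing over $\zeta\ge0$ gives
$$
2t^3-c(\zeta)-3t^2\eta\Big(\zeta-\frac{\zeta^3}3\Big)=3t^2(1-\eta)\zeta-(1-t^2\eta)\zeta^3\le2t^3\psi(\eta),
$$
where $\psi(\eta)=(1-\eta)^{3/2}(1-t^2\eta)^{-1/2}$. The function
$$
\psi''(\eta)=\tfrac34(1-t^2)^2(1-\eta)^{-1/2}(1-t^2\eta)^{-5/2}
$$
has positive Taylor coefficients at the origin. Therefore $\frac12(\psi(\eta)+\psi(-\eta))\le1+C\eta^2$ on $[-1,1]$, with
$$
C=\tfrac12\big(\psi(1)+\psi(-1)\big)-1=\sqrt{2/(1+t^2)}-1 .
$$
Take $\eta=\tau\cos2\varphi$ with $0<\tau\le1$, and average in $\varphi$. We get
$$
3t^2\tau G\le X+t^3C\tau^2 .
$$
Here $3t^2>0.955$ and $t^3C<0.0417$. If $X=0$, letting $\tau\to0$ shows that $G=0$. Otherwise choose $\tau=\sqrt{15X}$, which gives
$$
G^2\le\frac{(1.6255)^2}{15\,(0.955)^2}\,X\le0.194\,X. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Let $f$ be an ordered maximizer. The function $-f(x_3,x_2,x_1)$ is also one, so we may assume that $a_2\le0$. Let $\zeta(\varphi)$ be given by Proposition \ref{meridian}, let $X$ and $G$ be as in Lemma \ref{ellipticity}, and put $\bar p=\av{p(\zeta)}$ and $\bar\xi=\av{\zeta}-t$. Integrating along meridians,
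$$
\int f\,\frac{3z^2-1}2=\bar p,\qquad \int f\,(x_2^2-x_3^2)=2G .
$$
These two harmonics are orthogonal, with squared norms $1/5$ and $4/15$. Hence
$$
f_2=\tfrac52\,\bar p\,(2x_1^2-x_2^2-x_3^2)+\tfrac{15}2\,G\,(x_2^2-x_3^2),\qquad \|f_2\|_2^2=5\bar p^{\,2}+15G^2 .
$$
The inequalities $a_3\le a_2\le0$ become
\begin{equation}\label{sector}
0\le G\le\bar p/3 .
\end{equation}

Formula (\ref{abel}) for a step reads $R(\chi_\zeta)=E(\zeta)-\frac{35}{36}p(\zeta)^2+\frac1{18}(1-2\zeta)^2$. Applying (\ref{abel}) to $f$, and then Proposition \ref{meridian}, we find
\begin{align*}
\E(f)&\le\av{E(\zeta)}+\frac{35}{12}G^2-\frac{35}{36}\big(\av{p(\zeta)^2}-\bar p^{\,2}\big)+\frac29\big(\av{\zeta^2}-\av\zeta^2\big)\\
&=E(t)-\av{d(\zeta)}+\frac{35}{12}G^2+\frac{35}{36}\big(\bar p-p(t)\big)^2-\frac29\,\bar\xi^{\,2}.
\end{align*}
By (\ref{pc}), $\bar p-p(t)=\ep\bar\xi-X$. The Cauchy--Schwarz inequality gives
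$$
(\ep\bar\xi-X)^2\le\Big(1+\frac92\ep^2\Big)\Big(X^2+\frac29\bar\xi^{\,2}\Big)\le\frac{36}{35}\Big(X^2+\frac29\bar\xi^{\,2}\Big).
$$
With Lemma \ref{cost} we conclude that
\begin{equation}\label{last}
\E(f)-E(t)\le\frac{35}{12}G^2+X^2-0.64\,X .
\end{equation}

\noindent{\bf Case $X\le1/15$.} By Lemma \ref{ellipticity}, the right-hand side of (\ref{last}) is at most
$$
\Big(\frac{35}{12}\cdot0.194+\frac1{15}-0.64\Big)X\le0 .
$$

\noindent{\bf Case $X>1/15$.} We have $0\le\bar p\le p(t)+\ep(1-t)-X\le0.404-X$. By (\ref{sector}), the right-hand side of (\ref{last}) is at most
$$
\frac{35}{108}(0.404-X)^2+X^2-0.64\,X,\qquad X\in[1/15,\,0.404].
$$
This function of $X$ is convex. It is less than $-0.001$ at the left endpoint and less than $-0.09$ at the right one, so it is negative.

In both cases $\Lambda_3=\E(f)\le E(t)$. Since $\chi_t\in\A$, equality holds.
\end{proof}

Inequality (\ref{linear}) also has a consequence which is not asymptotic. It is a sharp $L^1$ counterpart of the $L^2$ estimate of Groemer and Schneider \cite{GS} for Minkowski's inequality.

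\begin{cor}
Let $K\subset\R^3$ be a convex body with support function $h$ and mean width $b$. Then
$$
\pi b^2-P(K)\ge\frac{2\pi}{(1-t)^2}\ \min_{v\in\R^3}\Big(\int\Big|h-\frac b2-v\cdot x\Big|\Big)^2,
$$
and equality holds for some bodies which are not balls.
\end{cor}

\begin{proof}
The classical formula $P(K)=4\pi\int(h^2-\frac12|\nabla h|^2)$ gives $\pi b^2-P(K)=2\pi Q(h-b/2)$. Now apply (\ref{linear}). The function $u_{\chi_t}$ is of class $C^{1,1}$, so $b/2+u_{\chi_t}$ is a support function for large $b$, and it gives equality.
\end{proof}

\section{The four-dimensional case}\label{sec4}

Here $\mu_4=21$ and $\alpha_1=16/105$. We take $j=2$ and parametrize meridians by $s=x_1^2+x_2^2-x_3^2-x_4^2$, which is uniformly distributed in $[-1,1]$. We now write $\chi_\zeta=\sgn(s-\zeta)$ for $\zeta\in[-1,1]$. If $\varphi_1,\varphi_2$ are the polar angles of $(x_1,x_2)$ and $(x_3,x_4)$, then
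$$
2(x_1^2-x_2^2)=(1+s)\cos2\varphi_1,\qquad 2(x_3^2-x_4^2)=(1-s)\cos2\varphi_2 .
$$
By Proposition \ref{reduction}, the value of $c_4$ follows from the next theorem.

\begin{thm}\label{four}
Let $\kappa=\Gamma(1/4)^4/(16\pi^2)=1.09421\ldots$ Then
$$
\Lambda_4=\E(\chi_0)=\frac{4\kappa}9-\frac13=0.15298\ldots
$$
\end{thm}

Again we begin with the steps. One has
$$
\int\chi_\zeta=-\zeta,\qquad \int\chi_\zeta\,s=\frac{1-\zeta^2}2,\qquad \|(\chi_\zeta)_2\|_2^2=\frac34(1-\zeta^2)^2 .
$$
On functions of $s$ the Laplacian is $4\partial_s(1-s^2)\partial_s$. Let $L$ be the Legendre function of degree $1/2$, regular at $s=1$ and normalized by $L(0)=1$. Thus $((1-s^2)L')'+\frac34L=0$, and $L'(0)=\kappa$ by \cite[14.5.1, 14.5.2]{DLMF}. Put $w=(1-s^2)L'$. The Wronskian identity
$$
w(s)L(-s)+w(-s)L(s)=2\kappa
$$
shows that the $C^1$ solution of (\ref{pde}) with $f=\chi_\zeta$ is
$$
u=\frac{w(-\zeta)}{3\kappa}L(s)-\frac{1+\zeta}3\quad(s>\zeta),\qquad
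u=\frac{1-\zeta}3-\frac{w(\zeta)}{3\kappa}L(-s)\quad(s<\zeta).
$$
Since $u$ has zero mean and $\int_\zeta^1L\,ds=\frac43w(\zeta)$, we obtain
\begin{equation}\label{E4}
\E(\chi_\zeta)=\int_\zeta^1u\,ds=\frac4{9\kappa}\,w(\zeta)w(-\zeta)-\frac{1-\zeta^2}3 .
\end{equation}
In particular $\E(\chi_0)=\frac49\kappa-\frac13$. By (\ref{abel}),
\begin{equation}\label{R4}
R(\chi_\zeta)=\E(\chi_\zeta)-\frac4{35}(1-\zeta^2)^2+\frac{\zeta^2}{21}.
\end{equation}

\begin{lemma}\label{cost4}
For every $\zeta\in[-1,1]$ one has $R(\chi_\zeta)\le R(\chi_0)+\frac2{105}\zeta^2$.
\end{lemma}

\begin{proof}
Let $y=\zeta^2$. If $y\ge1/2$, it suffices to note that
$$
R(\chi_\zeta)-R(\chi_0)\le\frac1{21}-\E(\chi_0)+\frac4{35}<0.009<\frac1{105}.
$$

Let $y\le1/2$. The function $w$ solves $(1-\zeta^2)w''+\frac34w=0$, with $w(0)=\kappa$ and $w'(0)=-\frac34$. Hence $w=\kappa w_e-\frac34w_o$, where
$$
w_e=1-\tfrac38y-\tfrac5{128}y^2-\cdots,\qquad w_o=\zeta\big(1-\tfrac18y-\tfrac{21}{640}y^2-\cdots\big).
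$$
The coefficients $b_n$ of $\zeta^n$ obey $(n+1)(n+2)b_{n+2}=(n(n-1)-\frac34)b_n$. So in each series all coefficients after the first are negative and decrease in modulus. For $y\le1/2$ this gives
$$
0\le w_e\le1-\tfrac38y-\tfrac5{128}y^2,\qquad w_o/\zeta\ge1-\tfrac18y-\tfrac{21}{320}y^2\ge1-0.158\,y .
$$
Therefore $w_e^2\le1-\frac34y+0.078\,y^2$ and $w_o^2\ge y-0.316\,y^2$. By (\ref{E4}),
$$
\E(\chi_\zeta)=\frac{4\kappa}9w_e^2-\frac1{4\kappa}w_o^2-\frac{1-y}3 .
$$
Inserting these bounds in (\ref{R4}), we get
$$
R(\chi_\zeta)-R(\chi_0)\le\Big(\frac13+\frac8{35}+\frac1{21}-\frac\kappa3-\frac1{4\kappa}\Big)y+\Big(0.078\,\frac{4\kappa}9+\frac{0.316}{4\kappa}-\frac4{35}\Big)y^2 .
$$
The first bracket is less than $0.017<\frac2{105}$, and the second is less than $-0.004$.
\end{proof}

The next lemma will exclude traces that resemble a pair of caps. It is in the spirit of the classification of critical points of the Maier--Saupe functional \cite{FS}.

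\begin{lemma}\label{caps}
Let $q=\sum_{i=1}^4a_ix_i^2$, with $\sum a_i=0$ and exactly one positive coefficient. Then $\|q\|_1^2\le\frac{27}{4\pi^2}\|q\|_2^2$.
\end{lemma}

\begin{proof}
By compactness we may choose $q$ maximizing $\|q\|_1$ among such forms with $\sum a_i^2=1$. Let $a_1,\dots,a_n$ be its nonzero coefficients. We claim that they take only two values, which is clear if $n=2$.

Let $n\ge3$. By homogeneity, $\|q\|_1$ is a fixed multiple of the mean of $|q|$ on the unit sphere $S^{n-1}$ of $\R^n$, and we work on that sphere. There $Z=\{q=0\}$ is a smooth hypersurface. Let $\nu$ be the measure on $Z$ with density $1/(|S^{n-1}||\nabla q|)$. Varying the nonzero coefficients, we find $\beta_0,\beta\in\R$ such that
$$
\int x_i^2\sgn q=\beta_0+\beta a_i,\qquad 1\le i\le n.
$$
The rotation field $V=x_i\partial_k-x_k\partial_i$ satisfies $V(x_ix_k)=x_i^2-x_k^2$ and $Vq=2(a_k-a_i)x_ix_k$. Integrating by parts,
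$$
\beta(a_i-a_k)=\int(x_i^2-x_k^2)\sgn q=4(a_i-a_k)\int_Zx_i^2x_k^2\,d\nu .
$$
For each value $a$ taken by the coefficients, let $n_a$ be its multiplicity and let $Y_a$ be the average of the $x_i^2$ with $a_i=a$. Then $\int Y_aY_{a'}\,d\nu=\beta/4$ for $a\ne a'$.

On $Z$ we have $\sum_an_aaY_a=0$. Multiply this by $Y_a$, integrate, and use $\sum_an_aa=0$ and $a\ne0$. We find $\int Y_a^2\,d\nu=\beta/4$. Hence $\int(Y_a-Y_{a'})^2d\nu=0$, and all the $Y_a$ coincide on $Z$. But $Z$ contains a point with just two nonzero coordinates, at which a third function $Y_a$ would vanish. This proves the claim.

Up to a factor and a permutation, $q$ is therefore one of
$$
x_1^2-x_2^2,\qquad 2x_1^2-x_2^2-x_3^2,\qquad 3x_1^2-x_2^2-x_3^2-x_4^2 .
$$
On $S\subset\R^4$ their $L^1$ norms are $\frac1\pi$, $\frac1{\sqrt3}$, $\frac{3\sqrt3}{2\pi}$, and their squared $L^2$ norms are $\frac16$, $\frac12$, $1$. The ratios $\|q\|_1^2/\|q\|_2^2$ are $\frac6{\pi^2}<\frac23<\frac{27}{4\pi^2}$.
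\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Let $f$ be an ordered maximizer. We show that $\E(f)\le\E(\chi_0)$, distinguishing two cases according to the coefficients (\ref{order}).

\smallskip
\noindent{\bf Case $a_2<0$, or $a_3>0$, or $f_2=0$.} We have $\|f_2\|_2^2=\int ff_2\le\|f_2\|_1$. Lemma \ref{caps}, applied to $f_2$ or $-f_2$ if $f_2\neq0$, gives $\|f_2\|_2^2\le27/(4\pi^2)$. By (\ref{abel}),
$$
\E(f)\le\frac{16}{105}\cdot\frac{27}{4\pi^2}+\frac1{21}<0.152<\E(\chi_0).
$$

\noindent{\bf Case $a_2\ge0\ge a_3$ and $f_2\ne0$.} Then $f_2=Cq$ with $C>0$ and
$$
q=s+p_1(1+s)\cos2\varphi_1+p_2(1-s)\cos2\varphi_2,\qquad 0\le p_1,p_2\le\tfrac12 .
$$
Indeed, the coefficients of $q$ are $1\pm2p_1$ and $-1\pm2p_2$. Put $\rho=p_1^2+p_2^2\le\frac12$, so that $\|q\|_2^2=(1+2\rho)/3$. Let $\zeta$ be given by Proposition \ref{meridian}, and let $Y=1-\av{\zeta^2}$. From $C/3=\int fs=Y/2$ we obtain
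\begin{equation}\label{Y}
\|f_2\|_2^2=\tfrac34Y^2(1+2\rho),\qquad Y(1+2\rho)=2\int fq\le2\|q\|_1 .
\end{equation}

On a meridian $q=(1+U)s+W$, where
$$
U=p_1\cos2\varphi_1-p_2\cos2\varphi_2,\qquad W=p_1\cos2\varphi_1+p_2\cos2\varphi_2 .
$$
Since $p_1,p_2\le\frac12$, we have $|U|+|W|\le1$. Integrating in $s$, and using that $(U,W)$ and $(-U,-W)$ have the same distribution, we get
$$
2\|q\|_1=\Big\langle1+U+\frac{W^2}{1+U}\Big\rangle=1+\Big\langle\frac{W^2}{1-U^2}\Big\rangle .
$$
As $|W|\le1-|U|$,
$$
\frac{W^2}{1-U^2}\le W^2+|UW|\,\frac{|U|}{1+|U|}\le W^2+\frac{|UW|}2 .
$$
Moreover $\av{W^2}=\rho/2$ and $\av{|UW|}\le\rho/2$. So $2\|q\|_1\le1+\frac34\rho$, and (\ref{Y}) yields
$$
0\le Y\le Y_*:=\frac{1+\frac34\rho}{1+2\rho}.
$$

By (\ref{abel}), Proposition \ref{meridian} and Lemma \ref{cost4},
$$
\E(f)\le R(\chi_0)+\frac4{35}\Big[Y^2(1+2\rho)+\frac{1-Y}6\Big].$$
The bracket is convex in $Y$ and equals $1/6$ at $Y=0$. At $Y=Y_*$ it equals
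$$
\frac{1+\rho\,\big(\frac32+\frac5{24}+\frac9{16}\rho\big)}{1+2\rho},
$$
which is at most $1$ because $\frac32+\frac5{24}+\frac9{32}<2$. Hence $\E(f)\le R(\chi_0)+\frac4{35}=\E(\chi_0)$.
\end{proof}

Theorem \ref{main} follows from Proposition \ref{reduction} and Theorems \ref{three} and \ref{four}. The optimal sequences described in the introduction are the sets $\Omega_\ep$ from the proof of Proposition \ref{reduction}, with $f=\chi_t$ for $N=3$ and $f=\chi_0$ for $N=4$.

\section{Conjecture on the higher dimensions}

In dimensions two, three and four the optimal trace is a step with $j=\lfloor N/2\rfloor$. We expect the same in general.

\begin{conj}
For every $N\ge5$ there is $\zeta\in(0,1)$ such that $\Lambda_N=\E(f)$, with
$$
f(x)=\sgn\big(x_1^2+\dots+x_{\lfloor N/2\rfloor}^2-\zeta\big).
$$
\end{conj}

By Proposition \ref{reduction}, this would reduce the computation of $c_N$ to an ordinary differential equation. All the results of Section \ref{sec2} hold in every dimension, so it is enough to consider ordered functions. What is missing is the analogue of Sections \ref{sec3} and \ref{sec4}. We expect that large dimensions will require a refinement of Proposition \ref{meridian}. That estimate ignores the variation of $f$ from one meridian to another, whereas many different quadratic forms appear to become almost equally good competitors as $N$ grows.

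\end{document}
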